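\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\RA}{\mathcal{A}}
\newcommand{\RW}{\mathcal{W}}
\newcommand{\RT}{\mathcal{T}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\tr}{\mathfrak{r}}
\newcommand{\ts}{\mathfrak{s}}
\newcommand{\tu}{\mathfrak{t}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\Leaf}{\bot}
\newcommand{\ch}{\mathrm{ch}}
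\newcommand{\bF}{\mathbf{F}}
\newcommand{\wS}{\widetilde{S}}

\title[Positive systems and tree patterns]
{Positive systems for pattern avoidance in syntax trees and the series they define}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a finiteness hypothesis, Giraudo expressed the series of the syntax trees avoiding
given factors and prefixes by an inclusion-exclusion system. We replace it by a system with
no hypothesis and no signs, which is finite as soon as any system of this shape is finite.
We then determine the range of the method: the generating series obtained from finite systems
are exactly the $\N$-algebraic series $t + O(t^2)$. Our main result is an intrinsic
criterion, in the style of Soittola's theorem. Let $t + O(t^2)$ have nonnegative integer
coefficients and diverge at its radius $\rho$ along every arithmetic progression. Such a
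series counts the trees avoiding a finite set of factors if and only if it is algebraic and
each of its dominant singularities is $\rho$ times a root of unity and has a power of $2$ as
ramification index. It follows that the growth rates of such families of trees are exactly
the real algebraic numbers $\lambda \geq 1$. We also show that, without the divergence
assumption, the behavior at the dominant singularities does not decide the question.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Planar trees with forbidden local configurations encode many combinatorial families. In
particular, they form the monomial bases of nonsymmetric operads, so that counting them
amounts to computing Hilbert series. Two questions arise: how to write equations for these
trees, and which series come out of the equations.

The main theorem of~\cite{Gir20} (Theorem~2.2.4 there) addresses the first question. It
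expresses the formal sum $\bF(\SP,\SQ)$ of the trees having no factor in $\SP$ and no prefix
in $\SQ$ as an alternating sum of compositions of similar series, provided that each letter
has finitely many minimal consistent words. For finite sets of patterns, other systems
appear in~\cite{Row10} and~\cite{KP15}, and a cluster formula is given in~\cite{Dot12}. On
the second question, Khoroshkin and Piontkovski~\cite{KP15} proved that the generating
series is algebraic when the patterns are finitely many. Cherkasov and
Piontkovski~\cite{CP21} proved that it is even $\N$-algebraic, that is, a component of the
solution of a polynomial system with coefficients in $\N$. The only converse we know
is~\cite[Proposition~2.3.6]{Gir20}, which treats series defined by a single equation.

The class of $\N$-algebraic series is itself not well understood (see~\cite{BM06}). For
rational series, Soittola's theorem~\cite{Soi76} reads $\N$-rationality off the dominant
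poles. For algebraic series, Banderier and Drmota~\cite{BD15} found necessary conditions on
the dominant singularities and began the study of the possible growth rates. We know of no
earlier result showing that conditions of this kind are sufficient.

We strengthen the theorem of~\cite{Gir20} in three steps.
\begin{enumerate}
\item The hypothesis and the signs can both be removed, without losing any finite system
(Theorem~\ref{thm:system}). This step is an application of standard ideas on tree automata.
\item The theorem has an exact converse: the generating series produced by finite systems
are all the $\N$-algebraic series $t + O(t^2)$ (Theorem~\ref{thm:converse}).
\item For series that diverge at their radius along every arithmetic progression, this range
is described by the dominant singularities alone. Moreover, no prefix is needed and factors
with two internal nodes suffice (Theorem~\ref{thm:main}). This is our main result.
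\end{enumerate}
We deduce the complete list of the asymptotic behaviors $n^\alpha \lambda^n$ of the
dimensions of finitely presented monomial operads. One would like to drop the divergence
assumption in the third step, adding the local conditions of~\cite{BD15}. We prove that the
resulting statement is false, because of an obstruction located on a second branch of the
series. We do not obtain an intrinsic description in the convergent case.

Section~\ref{sec:systems} sets up the systems and Section~\ref{sec:converse} builds patterns
from series. Section~\ref{sec:main} proves the main result. Section~\ref{sec:examples}
contains the applications and the counterexamples.

\subsubsection*{General notations and conventions}
For a series $x$ in $t$, we write $[t^n]x$ for its coefficients, $x_{<n}$ for its truncation,
$x_{\geq n} := x - x_{<n}$ for its tail, and $\sigma x := (x - x(0))/t$ for its shift. For
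$0 \leq i < M$, its \emph{sections} modulo $M$ are the series
$x^{(i)} := \sum_n ([t^{Mn+i}]x)\, t^n$. A series of $t\N[[t]]$ is \emph{aperiodic} if its
exponents have gcd $1$. We set $\|x\|_r := \sum_n |[t^n]x|\, r^n$ and denote by $\RW_r$ the
complete normed ring of the $x \in \Z[[t]]$ with $\|x\|_r < \infty$. Algebraic means
algebraic over $\Q(t)$. The \emph{ramification index} at $\tau$ is the least $e$ such that
the function is a Laurent series in $(1 - t/\tau)^{1/e}$ near $\tau$. Coefficient estimates
come from singularity analysis~\cite[Chapter~VI]{FS09}.

\section{Syntax trees and positive systems} \label{sec:systems}
We first give a system valid for all sets of patterns. We then describe $\N$-algebraic series
by means of semirings.

\subsection{Pattern avoidance}

\subsubsection{Trees and patterns}
An \emph{alphabet} $\Gen$ is a set of letters, each with an arity $k \geq 1$. It is
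\emph{proper} if it is finite and has no letter of arity $1$. A \emph{tree} is the leaf
$\Leaf$ or an expression $\la \circ [\tu_1, \dots, \tu_k]$, where $\la$ is a letter of arity
$k$ and the $\tu_i$ are trees. Its \emph{arity} $|\tu|$ is its number of leaves and its
\emph{degree} is its number of letters. Grafting $\ts$ on the $i$-th leaf of $\tr$ gives the
tree $\tr \circ_i \ts$, of which $\ts$ is a \emph{suffix}. A tree $\ts$ is a \emph{prefix}
of the trees obtained by grafting trees on its leaves. A \emph{factor} is a prefix of a
suffix.

Let $\SP$ and $\SQ$ be sets of trees other than $\Leaf$, and let $\SL$ be the set of the trees
with no factor in $\SP$ and no prefix in $\SQ$. We write $\ch(\SX)$ for the formal sum of a
set $\SX$ of trees, extend $\la \circ [\,\cdot\,]$ multilinearly, and set
$\bF(\SP,\SQ) := \ch(\SL)$. When $\Gen$ is proper, we set
\begin{equation}
F(\SP,\SQ) := \sum_{\tu \in \SL} t^{|\tu|} \in t + t^2\N[[t]],
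\qquad F(\SP) := F(\SP,\emptyset).
\end{equation}
These two notations always presuppose a proper alphabet. The series $F(\SP)$ is the Hilbert
series of the monomial operad with generators $\Gen$ and relations~$\SP$.

\subsubsection{A system for arbitrary patterns}
Let $\mathrm{Ctx}(\ts)$ be the set of the pairs $(\tr,i)$ such that
$\tr \circ_i \ts \in \SL$. A \emph{state} is a class of trees having the same nonempty set
$\mathrm{Ctx}$. This is the Myhill-Nerode construction~\cite{TATA}. Part~(b) below rests on
the match sets of~\cite{HO82}, and part~(c) on the linear representations of~\cite{BR82}.

\begin{Theorem} \label{thm:system}
Let $\Gen$, $\SP$, and $\SQ$ be arbitrary.
\begin{enumerate}
\item[(a)] The series $\bF(\SP,\SQ)$ is the sum of the $\ch(\SX)$ over the states
$\SX \subseteq \SL$, and every state satisfies
\begin{equation} \label{equ:system}
\ch(\SX) = \ch(\SX \cap \{\Leaf\}) +
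\sum_{\la \circ [\SX_1, \dots, \SX_k] \subseteq \SX}
\la \circ [\ch(\SX_1), \dots, \ch(\SX_k)],
\end{equation}
where $\la$ ranges over the letters and $\SX_1, \dots, \SX_k$ over the states.
\item[(b)] If the trees of $\SP \cup \SQ$ have altogether $n < \infty$ suffixes other than
$\Leaf$, there are at most $2^n$ states.
\item[(c)] Assume that $\bF(\SP,\SQ)$ is one of $d < \infty$ series
$\mathbf{f}_1, \dots, \mathbf{f}_d$, each of which is a linear combination, with coefficients
in a field, of $\Leaf$ and of the series
$\la \circ [\mathbf{f}_{i_1}, \dots, \mathbf{f}_{i_k}]$. Then there are at most $2^d$ states.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) A tree $\ts$ is in $\SL$ if and only if $(\Leaf,1) \in \mathrm{Ctx}(\ts)$, so $\SL$ is a
union of states. If $\la \circ [\ts_1, \dots, \ts_k]$ belongs to a state, so does each
$\ts_i$. Replacing one $\ts_i$ by a tree of the same state does not change the set
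$\mathrm{Ctx}$ of the whole tree. Hence every tree of $\SX$ appears exactly once on the right
of~\eqref{equ:system}, and no other tree does.

(b) A tree $\ts$ of a state has no factor in $\SP$. Any other occurrence of a pattern in
$\tr \circ_i \ts$, as a factor for $\SP$ or as a prefix for $\SQ$, meets $\ts$ along a prefix
of $\ts$ that is a suffix of the pattern, or does not meet $\ts$. So $\mathrm{Ctx}(\ts)$
depends only on which of the $n$ suffixes are prefixes of~$\ts$.

(c) Let $v(\ts)$ be the vector of the coefficients of $\ts$ in
$\mathbf{f}_1, \dots, \mathbf{f}_d$. Then $v(\la \circ [\ts_1, \dots, \ts_k])$ is multilinear
in the $v(\ts_i)$. Thus the coefficient of $\tr \circ_i \ts$ in $\bF(\SP,\SQ)$ is
$\ell_{\tr,i}(v(\ts))$ for a linear form $\ell_{\tr,i}$. At most $d$ of these forms span all
of them. Their values at $v(\ts)$ lie in $\{0,1\}$ and determine $\mathrm{Ctx}(\ts)$.
\end{proof}

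We say that $(\SP,\SQ)$ has \emph{finite type} if there are finitely many states. By~(c), this
holds whenever the system of~\cite{Gir20} is defined and finite. Part~(a) also covers cases
outside the hypothesis of~\cite{Gir20}. For instance, with $\lb$ and $\lc$ unary, the patterns
$\la \circ [\lb^n\lc, \lb^n\lc]$, $n \geq 0$, have one minimal consistent word for each subset
of~$\N$.

\subsection{$\N$-algebraic series}

\subsubsection{Positive systems}
A \emph{positive system} is a system $y = \Phi(t,y)$ with
$\Phi \in \N[t, Y_1, \dots, Y_d]^d$, in which every monomial is $t$ or has total degree at
least $2$. It has a unique solution without constant terms. A series $f \in \N[[t]]$ is
\emph{$\N$-algebraic} if $f - f(0)$ is the component $y_1$ of such a solution.
(In~\cite{Gir20}, this term refers to a single equation.) We may always take the system
\emph{reduced}: no $y_i$ is zero, and $y_1$ depends, directly or not, on every other $y_i$.
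Then $y_1$ dominates some $t^n y_i$ coefficientwise, so the radius of $y_i$ is at least that
of~$f$.

\subsubsection{Stable semirings}
A semiring $S = \N[t, y_1, \dots, y_d] \subseteq \N[[t]]$ is \emph{stable} if all the
$\sigma y_i$ are in $S$. The notion is modeled on the stable submodules of the theory of
rational series~\cite{BR11}. Since $\sigma(xy) = (\sigma x) y + x(0) \sigma y$, we then have
$\sigma S \subseteq S$, and $x_{\geq n} \in t^n S$ for $x \in S$. We set
\begin{equation}
\wS := S + \Z[t].
\end{equation}
A series $x \in \Z[[t]]$ is in $\wS$ if and only if $x_{\geq n} \in S$ for all large $n$. In
particular, an element of $\wS$ with nonnegative coefficients is in~$S$.

\begin{Lemma} \label{lem:stable}
A series $f$ is $\N$-algebraic if and only if it belongs to a stable semiring. This semiring
can be chosen so that its elements have radius at least that of $f$. The sections of an
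$\N$-algebraic series are $\N$-algebraic.
\end{Lemma}
\begin{proof}
If $y$ solves a reduced positive system, then $w := y/t$ satisfies
$w = w(0) + t\,\Theta(t,w)$ with $\Theta$ over $\N$. So $\N[t,w]$ is stable. Conversely, put
$f$ among the generators $y_i$ of a stable semiring. The equations
$y_i - y_i(0) = t\,\sigma y_i$ form a positive system in the unknowns $y_i - y_i(0)$.
Finally, $t$ and the sections modulo $M$ of the $y_i$ generate a semiring containing the
sections of all the elements of $S$. It is stable because
$\sigma(y^{(i)}) = (\sigma^M y)^{(i)}$.
\end{proof}

\section{From series to patterns} \label{sec:converse}
We now go in the opposite direction. The difficulty is that a set defined by forbidden
patterns contains the prefixes of its elements, so that every unknown must count the leaf.
When $\SQ$ is empty, it also contains their suffixes, so that every unknown contributes to
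the total.

\subsection{Realization of stable semirings}

\begin{Proposition} \label{prop:realization}
Let $S = \N[t, y_1, \dots, y_d]$ be stable, let $K_i \geq 1$ satisfy $[t^{K_i}]y_i \neq 0$, and
set $X := t \sum_i \sigma^{K_i} y_i$. Let $f \in t + t^2\N[[t]]$.
\begin{enumerate}
\item[(a)] If $f \in S$, then $f = F(\SP,\SQ)$, with $\SP$ made of trees of degree $2$ and $\SQ$
of trees of degree~$1$.
\item[(b)] If $f - X \in \wS$, then $f = F(\SP)$, with $\SP$ made of trees of degree~$2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $N \geq 1$, set $H_i := t + t\,(\sigma^{K_i} y_i)_{\geq N} \in S$. We have
\begin{equation}
y_i = (y_i)_{<K_i} + t^{K_i - 1} H_i + t^{K_i}\big((\sigma^{K_i} y_i)_{<N} - 1\big),
\end{equation}
and the last term is in $\N[t]$ by the choice of $K_i$. Hence $S = \N[t, H_1, \dots, H_d]$. Let
$H_0$ be any element of $S \cap (t + t^2\N[[t]])$. For $0 \leq i \leq d$, we can write
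$H_i - t = \Phi_i(t, H_1, \dots, H_d)$ with $\Phi_i$ over $\N$. All the monomials of $\Phi_i$
have degree at least $2$, since $H_i - t$ has valuation at least~$2$.

For each monomial $t^n Y^\alpha$ of $\Phi_i$, counted with multiplicity, create a letter of
\emph{type} $i$ and arity $n + |\alpha|$. Mark $\alpha_l$ of its inputs by $l$, for
$1 \leq l \leq d$, and leave $n$ inputs unmarked. Let $\SP$ consist of the trees
$\la \circ_j \lb$ such that the $j$-th input of $\la$ is not marked by the type of $\lb$. Let
$\SQ$ consist of the trees of degree $1$ whose letter has nonzero type. Let $G_i$ count the
leaf together with the trees that avoid the factors $\SP$ and have a root of type $i$. Then
$G_i = t + \Phi_i(t, G_1, \dots, G_d)$, so $G_i = H_i$ by uniqueness. Therefore
\begin{equation}
F(\SP,\SQ) = H_0, \qquad F(\SP) = H_0 + \sum_{i=1}^d (H_i - t) = H_0 + X_{\geq N+1}.
\end{equation}
For (a), take $H_0 := f$. For (b), take $N$ such that $(f - X)_{\geq N+1} \in S$, and
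$H_0 := f_{<N+1} + (f - X)_{\geq N+1}$.
\end{proof}

The integers $K_i$ always exist once the polynomial generators have been discarded.

\subsection{The exact converse}

\begin{Theorem} \label{thm:converse}
For $f \in t + t^2\N[[t]]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f = F(\SP,\SQ)$, with $\SP$ made of trees of degree $2$ and $\SQ$ of trees of
degree~$1$;
\item[(ii)] $f = F(\SP,\SQ)$ for a pair of finite type;
\item[(iii)] $f$ is $\N$-algebraic.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:system}(b), (i) implies (ii). Under (ii), counting by arity
turns~\eqref{equ:system} into a positive system, since no letter is unary. We add the
equation expressing $f$ as the sum of the right members over the states contained in $\SL$,
and get (iii). Lemma~\ref{lem:stable} and Proposition~\ref{prop:realization}(a) show that
(iii) implies~(i).
\end{proof}

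\section{A criterion on dominant singularities} \label{sec:main}
This section states and proves the main result. The hard part is to show that a given
algebraic series lies in a stable semiring. We write it using a model singularity and some
small corrections, which have signs. We then prove that the model absorbs the negative terms.

\subsection{Statement and necessity}
A series $f \in \N[[t]]$ of radius $\rho \in (0,1]$ is \emph{fully divergent} if
$f^{(i)}(\rho^M) = \infty$ for all $0 \leq i < M$. This holds if
$[t^n]f \geq c\rho^{-n}/n$ for some $c > 0$ and all large $n$. It holds in particular if $f$
is algebraic, $f(\rho) = \infty$, and $\rho$ is its only singularity of modulus~$\rho$.

\begin{Theorem} \label{thm:main}
Let $f \in t + t^2\N[[t]]$ be fully divergent, of radius $\rho$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f = F(\SP)$, with $\SP$ made of trees of degree~$2$;
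\item[(ii)] $f = F(\SP,\SQ)$ for a pair of finite type;
\item[(iii)] $f$ is $\N$-algebraic;
\item[(iv)] $f$ is algebraic, and each of its singularities of modulus $\rho$ is $\rho$ times a
root of unity and has a power of $2$ as ramification index.
\end{enumerate}
\end{Theorem}

The necessity of (iv) is essentially due to Banderier and Drmota~\cite{BD15}. We prove it in
the form that we need.

\begin{Lemma} \label{lem:necessary}
Let $f$ be $\N$-algebraic, of finite radius $\rho$. Then $f$ is analytic at every $\tau$ of
modulus $\rho$ such that $\tau/\rho$ is not a root of unity, and its ramification index at
$\rho$ is a power of~$2$.
\end{Lemma}
\begin{proof}
We prove both properties for all the unknowns of a reduced system, treating the strongly
connected blocks in order. Write a block as $y = \Phi(x,y)$, where $x$ consists of $t$ and the
earlier unknowns that occur in it. If $y$ does not occur on the right, there is nothing to
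prove. Otherwise $J := \Phi_y(x,y)$ is an irreducible matrix over $t\N[[t]]$.

For $0 < t < \rho$, the relation $y' = Jy' + \Phi_x x'$, in which $y' > 0$ and the last term is
nonnegative and nonzero, shows that $J(t)$ has spectral radius less than $1$. Every nonzero
entry lies on a cycle, so $J(\rho)$ is finite, with spectral radius at most $1$. If $\Phi$ is
not affine in $y$, some unknown of the block occurs in $J$. By connectivity, $x$ and $y$ are
then finite at~$\rho$.

Suppose that $1$ is an eigenvalue of $J(\tau)$. By Wielandt's theorem, $J(\tau)$ is conjugate to
$J(\rho)$ by a diagonal matrix. The product of the entries along a cycle, a nonzero series of
$t\N[[t]]$, then takes the same value at $\tau$ and $\rho$. This forces $\tau/\rho$ to be a root
of unity. So for the $\tau$ of the statement, $y$ is analytic at $\tau$, by Cramer's rule in
the affine case and by the implicit function theorem otherwise.

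For the same reasons, no new ramification appears at $\rho$ if $\Phi$ is affine in $y$ or if
$I - J(\rho)$ is invertible. In the remaining case, $1$ is a simple eigenvalue of $J(\rho)$,
with positive left and right eigenvectors $\ell$ and $v$, and $\ell\,\Phi_{yy}(v,v) > 0$. The
implicit function theorem reduces the block to one equation with a zero of order exactly $2$
in one unknown. By Weierstrass preparation, this unknown is a root of a monic quadratic
polynomial with coefficients analytic in $x$. Thus the ramification at most doubles.
\end{proof}

\subsection{Small systems}
From here to the end of Section~\ref{subsec:bases}, we assume $0 < \rho < 1$.

\subsubsection{Two lemmas on integer series}
The rings $\RW_r$ are close to those studied by Harbater~\cite{Har84}, whose technique of
rounding coefficients we use.

\begin{Lemma} \label{lem:bezout}
Let $0 < r < 1$. If $\delta_1, \dots, \delta_n \in \RW_r$ have no common zero in $|t| \leq r$ and
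their constant terms have gcd $1$, they generate the unit ideal of~$\RW_r$.
\end{Lemma}
\begin{proof}
Some integer combination $\delta$ of the $\delta_i$ has $\delta(0) = 1$. By Gelfand theory,
$\sum c_i \delta_i = 1$ for some complex series $c_i$ of finite norm, and we can take their
coefficients real. Choose recursively series $\theta_i$ with coefficients in $[0,1)$ such that
$c'_i := c_i - \delta\theta_i \in \Z[[t]]$. As $r < 1$, the $\theta_i$ have finite norm, so
$c'_i \in \RW_r$. Now $1 - \sum c'_i \delta_i = \delta\eta$ with
$\eta := \sum \theta_i \delta_i$. The series $\eta$ has finite norm, and it has integer
coefficients because $\delta$ is invertible in~$\Z[[t]]$.
\end{proof}

\begin{Lemma} \label{lem:renewal}
Let $\gamma \in t\N[t]$ be aperiodic, with $\gamma(\theta) = 1$ and $0 < \theta < r < 1$. For each
$j \geq 0$ there is $\varepsilon > 0$ such that $(t^j - p)/(1 - \gamma)$ has nonnegative
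coefficients for all $p \in \N[[t]]$ with $p(r) < \varepsilon$.
\end{Lemma}
\begin{proof}
By the renewal theorem, the numbers $\theta^n [t^n](1 - \gamma)^{-1}$ lie in $[0,1]$ and are at
least some $c > 0$ for $n \geq n_0$. Take $\varepsilon := \min(r^{n_0 + j}, c\theta^j)$. Then $p$
has valuation at least $n_0 + j$. For $n \geq n_0 + j$, we have
$[t^n]\, p/(1 - \gamma) \leq \varepsilon\theta^{-n} \leq [t^n]\, t^j/(1 - \gamma)$.
\end{proof}

\subsubsection{Presentation of algebraic series}
For $e \geq 1$, set $s := (1 - t/\rho)^{1/e}$. Let $\RA_e$ be the ring of the algebraic series of
$\Z[[t]]$ that are analytic at every point of $|t| \leq \rho$ other than $\rho$, and are
convergent power series in $s$ near $\rho$. Their coefficients are
$O(n^{-1-1/e}\rho^{-n})$, so $\RA_e \subseteq \RW_\rho$.

A \emph{small system} over a semiring $B \subseteq \N[[t]]$ is a finite polynomial system
\begin{equation} \label{equ:small}
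z_i = \sum_\alpha \psi_{i\alpha} z^\alpha, \qquad \psi_{i\alpha} \in B, \qquad
\sum_{i,\alpha} (1 + |\alpha|)\, \psi_{i\alpha}(\rho) \leq \frac14.
\end{equation}
Its coefficients have no constant term, so it has a unique solution, which lies in
$t\N[[t]]$. Iterating from $0$ shows that $\sum_i z_i(\rho) \leq 1/4$.

The next result refines the familiar presentation of algebraic series by the implicit function
theorem (see~\cite{DL87}). The presentation has to hold over $\Z$ and on the whole disc.

\begin{Proposition} \label{prop:small}
Let $u \in \RA_e \cap \N[[t]]$ be such that $u - u(\rho)$ has order exactly $1$ in $s$. Let $S(u)$
be the semiring generated by $t$ and the $\sigma^n u$, $n \geq 0$. For any
$x_1, \dots, x_l \in \RA_e$, there is a small system over $S(u)$ whose solution $z$ satisfies
$x_1, \dots, x_l \in \Z[t,z]$.
\end{Proposition}
\begin{proof}
Let $\mathbb{L} := \Q(t, u, x_1, \dots, x_l)$, and let $B_0$ be the integral closure of $\Z[t]$ in
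$\mathbb{L}$. It is a finite $\Z[t]$-module. Its elements lie in $\Z[[t]]$, which is normal,
and they have no pole, being integral. So $B := B_0[u, x_1, \dots, x_l] \subseteq \RA_e$.
Complete the $x_i$ to a family $x = (x_1, \dots, x_m)$ generating $B$ over $\Z[t,u]$. Let $G$ be
a finite column of polynomials over $\Z[t,u]$ generating the relations among the $x_i$, and
let $J$ be its Jacobian matrix. For a morphism $\chi$ from $B$ to a field, $\chi(J(x))$ has
rank $m$ if and only if every $\chi$-derivation of $B$ that kills $t$ and $u$ is zero. We
check this in two cases.

First let $\chi$ be the evaluation at a point $\tau$ with $|\tau| \leq \rho$. The ring
$B_0 \otimes \C \subseteq \C[[t]]$ is a Dedekind domain. The order of vanishing at $\tau$ is a
valuation on its fraction field, and is nonnegative on $B$. So the local ring of
$B \otimes \C$ at $\chi$ is the ring of this valuation. It has $t - \tau$ as uniformizer if
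$\tau \neq \rho$, and $u - u(\rho)$ if $\tau = \rho$. The claim follows.

Next let $\chi(y) := y(0) \bmod p$, with $p$ prime, and let $O$ be the local ring of $B_0$ at
$\chi$. It is normal and excellent, of dimension at most $2$, so its completion $\widehat{O}$
is a normal local domain~\cite[Theorem~32.2]{Mat86}. The natural map
$\widehat{O} \to \Z_p[[t]]$ is onto, hence bijective for dimension reasons. By faithful
flatness, the maximal ideal of $O$ is $(p,t)$, and
$O = \mathbb{L} \cap \Z_p[[t]] \supseteq B$. Thus $O = \Z + (p,t)O$ is the local ring of $B$ at
$\chi$, and the claim follows again.

By Lemma~\ref{lem:bezout}, the $m \times m$ minors of $J(x)$ generate the unit ideal of
$\RW_\rho$. So $U J(x) = I$ for a matrix $U$ over $\RW_\rho$. Let $\hat{x} := x_{<N}$ and
$\hat{U} := U_{<N}$, and write $x = \hat{x} + t^K \eta$ with $K \leq N$. Expanding
$\hat{U} G(x) = 0$ gives
\begin{equation} \label{equ:newton}
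\eta = -t^{-K} \hat{U} G(\hat{x}) + \big(I - \hat{U} J(\hat{x})\big)\eta
+ \sum_{|\alpha| \geq 2} t^{K(|\alpha| - 1)} \gamma_\alpha \eta^\alpha.
\end{equation}
The $\gamma_\alpha$ are vectors over $\Z[t,u]$, and their number and norms are bounded
independently of $K$ and $N$. Since $G(\hat{x})$ has valuation at least $N$, all the
coefficients of~\eqref{equ:newton} lie in $S(u) - S(u)$. Taking $K$ large and then $N$ large
makes all their norms as small as we wish.

Any $c = y - y'$ with $y, y' \in S(u)$ equals $c_{<L} + y_{\geq L} - y'_{\geq L}$. For large $L$,
this gives $c = c^+ - c^-$ with $c^\pm \in S(u)$ and $c^+(\rho) + c^-(\rho)$ arbitrarily close
to $\|c\|_\rho$. In the right member of~\eqref{equ:newton}, replace each coefficient $c$ by
$c^+ - c^-$ and $\eta$ by $z^+ - z^-$, and expand. Equate $z^+$ to the sum of the terms with
sign $+$, and $z^-$ to the sum of those with sign $-$. This is a small system, and
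$z^+ - z^- = \eta$ because~\eqref{equ:newton} has a unique solution.
\end{proof}

\subsection{Towers of square roots}
Fix $k \geq 1$ and $e := 2^k$. Let $x$ be an indeterminate. For $0 \leq j \leq k$, set
\begin{equation} \label{equ:tower}
s_j := (1 - 2^{k+1}x)^{1/2^j}, \quad \kappa_j := 2^{k-j}, \quad
a_j := \frac{1 - s_j}{2\kappa_j}, \quad u := a_k, \quad V := \frac{1}{s_k} = \frac{1}{1 - 2u}.
\end{equation}
Then $a_0 = x$ and $a_j = a_{j-1} + \kappa_j a_j^2$. The series
$C_j := a_j/a_{j-1} = 2/(1 + s_j)$ satisfies $C_j = 1 + \kappa_j a_{j-1} C_j^2$. Hence
$U_j := \N[a_j, C_{j+1}, \dots, C_k, V]$ is a stable semiring with respect to the variable
$a_j$, and $U_j \subseteq U_{j-1}$.

\begin{Lemma} \label{lem:ballot}
Let $b = y + \kappa b^2$, with $\kappa$ a positive integer. Let $(c_n)$ be integers, nonnegative
for large $n$, with $\sum_n c_n (2\kappa)^{-n} = +\infty$. Then
$\sum_{n < L} c_n b^n \in \N[y,b] + \Z[y]$ for all large~$L$.
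\end{Lemma}
\begin{proof}
Fix $L$ and let $D$ be large. Starting from $b^n$, $1 \leq n < L$, apply $D - n$ times the rule
$b^l = y b^{l-1} + \kappa b^{l+1}$ to all the monomials containing $b$. Modulo $\Z[y]$, we get
\begin{equation}
b^n \equiv \sum_{0 \leq i < D/2} \kappa^{D-n-i} B_n(i)\, y^i b^{D - 2i},
\qquad B_n(i) := \binom{D-n}{i} - \binom{D-n}{i-n}.
\end{equation}
Here $B_n(i)$ counts the positive $\pm 1$ paths of length $D - n$ that start at $n$ and have $i$
down steps. Prepending $n - 1$ up steps shows that $B_n(i) \leq B_1(i)$. With falling
factorials,
\begin{equation}
B_n(i) = \binom{D}{i} \frac{(D-i)_n - (i)_n}{(D)_n}
\geq \binom{D}{i} \frac{(D - 2i)\,(D-i-1)_{n-1}}{(D)_n}
= B_1(i)\, \frac{(D-i-1)_{n-1}}{(D-1)_{n-1}}.
\end{equation}
As $i < D/2$, this is at least $2^{-n} B_1(i)$ for $D$ large, uniformly in $i$. So the
coefficient of $y^i b^{D-2i}$ in $\sum_{n<L} c_n b^n$ is at least $\kappa^{D-i} B_1(i)$ times
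\begin{equation}
\sum_{1 \leq n < L,\ c_n > 0} c_n (2\kappa)^{-n} - \sum_{n \geq 1,\ c_n < 0} |c_n| \kappa^{-n},
\end{equation}
which is positive for large~$L$.
\end{proof}

\begin{Lemma} \label{lem:tower}
For each $d \geq 0$, there is $p \in \N[x]$ such that $u - p \in U_0$ and
$V(x^d + p - u) \in U_0$.
\end{Lemma}
\begin{proof}
Let $p := u_{<N}$, truncated in the variable $x$, and $E := x^d - u_{\geq N}$. Then
$u - p \in U_0$ by stability. Put $\xi := 2^{-k-1}$. We have
$\xi^n [x^n]V \asymp (n+1)^{1/e - 1}$ and $\xi^n [x^n]u = O(n^{-1-1/e})$. Splitting the
convolution at $n/2$ gives
\begin{equation}
\xi^n [x^n]\, V u_{\geq N} = O\big(N^{-1/e} (n+1)^{1/e - 1}\big)
\end{equation}
uniformly in $n \geq N$, and these coefficients vanish for $n < N$. We can thus fix $N$ such
that $VE$ has nonnegative coefficients in $x$ and $E > 0$ at $x = \xi$.

We prove that $VE \in U_j + \Z[a_j]$, for $j$ decreasing from $k$ to $0$. The series $E$ is an
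integer polynomial in $u$, positive at $u = 1/2$. So the coefficient of $u^n$ in $VE$ is
$2^n E|_{u = 1/2}$ for large $n$, and a tail of $VE$ is a positive integer multiple of
$u^n V$. This is the case $j = k$.

Assume the claim for some $j \geq 1$ and write $VE = \sum_n c_n a_j^n$. By stability, the tails
of large order of this series are in $U_j$, so $c_n \geq 0$ for large $n$. The series converges
for $0 \leq a_j < 1/(2\kappa_j)$ and tends to $+\infty$ at the right end, whence
$\sum_n c_n (2\kappa_j)^{-n} = +\infty$. By Lemma~\ref{lem:ballot}, its long truncations are in
$\N[a_{j-1}, a_j] + \Z[a_{j-1}]$. This proves the claim for $j - 1$. Finally,
$VE \in U_0 + \Z[x]$ has nonnegative coefficients, so $VE \in U_0$.
\end{proof}

\subsection{Absorption of negative terms}
A \emph{base} at $\rho$ (for the given $k$) is an aperiodic $\N$-algebraic series
$a \in t\N[[t]]$, of radius greater than $\rho$, such that $2^{k+1} a(\rho) = 1$. Given a base,
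we substitute $x := a$ in~\eqref{equ:tower}. By aperiodicity, $|2^{k+1} a| < 1$ at the points
of $|t| \leq \rho$ other than $\rho$. Hence the $s_j$ and $C_j$ are in $\RA_e$, the series
$s_k$ has order exactly $1$ in $s$, and
\begin{equation} \label{equ:asymptotics}
[t^n]V \sim c\, n^{1/e - 1} \rho^{-n} \quad \text{for some } c > 0.
\end{equation}

\begin{Proposition} \label{prop:absorption}
Assume that there is a base $a$ at $\rho$. Let $f_1, \dots, f_l \in \Z[[t]]$ be algebraic and
analytic at the points of $|t| \leq \rho$ other than $\rho$. Assume that near $\rho$ each $f_i$
is a Laurent series in $s$, with a pole of order $m_i \geq 2$ and a positive leading
coefficient. Then there is a stable semiring $S = \N[t, y_1, \dots, y_d]$ such that
$f_i - X \in \wS$ for all $i$ and all $X$ in the $\Z[t]$-module spanned by the series
$\sigma^K y_j$, $K \geq 0$.
\end{Proposition}
\begin{proof}
Let $S_a$ be a stable semiring containing $a$ whose elements have radius greater than $\rho$.
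Then $S' := S_a[C_1, \dots, C_k]$ is stable, contains $u$, and is contained in $\RA_e$. The
series $h_i := f_i s_k^{m_i}$ are in $\RA_e$ and satisfy $h_i(\rho) > 0$.

We apply Proposition~\ref{prop:small} twice. With $(1,t)$ in place of $(e,u)$, it gives a small
system over $\N[t]$ with solution $z'$ such that $a \in \Z[t,z']$. With $(e,u)$, it gives a
small system over $S(u) \subseteq S'$ with solution $z''$ such that $\Z[t,z'']$ contains $S'$
and the $h_i$. Let $\zeta$ be the sum of all the components of $z'$ and $z''$, so that
$\zeta(\rho) \leq 1/2$. Set
\begin{equation}
W := \frac{1}{1 - \zeta}, \qquad \Omega := VW, \qquad S := S'[z', z'', V, W], \qquad g := 2u.
\end{equation}
The semiring $S$ is stable, by~\eqref{equ:small} and the equations $V = 1 + gV$ and
$W = 1 + \zeta W$.

\smallskip
\emph{Step 1: a preorder.}
Write $x \preceq y$ if $\Omega(y - x) \in S$. This preorder is compatible with sums and with
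multiplication by elements of $S$, and $0 \preceq x$ for all $x \in S$. We have
$\zeta \preceq 1$ because $\Omega(1 - \zeta) = V$. As $V - 1$ and $W - 1$ are in $S$,
\begin{equation} \label{equ:drop}
x \in S \text{ and } x \preceq y \quad \Longrightarrow \quad
\Omega y - Wx \in S \text{ and } \Omega y - x \in S.
\end{equation}
We claim that for polynomials $p_n \in \N[t]$ and any $j \geq 0$,
\begin{equation} \label{equ:negligible}
p_n(r) \to 0 \text{ for some } r > \rho \quad \Longrightarrow \quad
p_n \preceq t^j \text{ for all large } n.
\end{equation}
We may assume $r < 1$. The series $g$ is aperiodic and $g(\rho) = 1$. So a long truncation
$\gamma := g_{<D}$ is aperiodic and takes the value $1$ at some $\theta \in (0,r)$. We have
$0 \preceq 1 - \gamma$, since $V(1 - \gamma) = 1 + g_{\geq D} V$. By Lemma~\ref{lem:renewal},
$(t^j - p_n)/(1 - \gamma)$ has nonnegative coefficients for large $n$. Let $q$ be its
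truncation at an order $L > \max(j, \deg p_n)$. Then
$t^j - p_n = (1 - \gamma) q + (\gamma q)_{\geq L}$, which proves~\eqref{equ:negligible}.

\smallskip
\emph{Step 2: tame series.}
Call $x \in S$ \emph{tame} if $x(\rho) < \infty$ and, for each $j$, $x_{\geq N} \preceq t^j$ for
all large $N$. The set $\RT$ of the tame series has three properties.
\begin{enumerate}
\item[(T1)] For $x \in \RT$ and $\varepsilon > 0$, there is $\omega \in \N[t]$ with
$x \preceq \omega$ and $\omega(\rho) < x(\rho) + \varepsilon$. Indeed, take
$\omega := x_{<N} + t^j$.
\item[(T2)] Let $x \in S$ with $x(\rho) < \infty$. If for each $j$ there is $x' \in \RT$ with
$x - x' \in S$ and $x - x' \preceq t^j$, then $x \in \RT$. Indeed,
$x_{\geq N} \preceq x'_{\geq N} + (x - x') \preceq 2t^j$ for large $N$,
and~\eqref{equ:negligible} applies.
\item[(T3)] $\RT$ is a semiring containing $\N[t]$, closed under $\sigma$, and
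$S \cap (\RT - \RT) = \RT$.
\end{enumerate}
Let us check (T3). Sums are handled by~\eqref{equ:negligible}. For products, the series
$xy - x_{<N} y_{<N} = x_{\geq N} y + x_{<N} y_{\geq N}$ is in $S$. By (T1) it is
$\preceq t^j \omega$ for large $N$, with $\omega \in \N[t]$ independent of $j$, and we conclude
by~\eqref{equ:negligible} and (T2). For the shift, divide
$\Omega(t^{j+1} - x_{\geq N}) \in S$ by $t$. Finally, if $x = y - y'$ with $y, y' \in \RT$, then
$x_{\geq N} \preceq y_{\geq N}$.

\smallskip
\emph{Step 3: $z'$, $u$, and $z''$ are tame.}
Let $z$ be $z'$ or $z''$, and assume that the coefficients $\psi_{i\alpha}$ of its system are
tame. By (T1), there is $\omega \in \N[t]$ with
$\sum |\alpha| \psi_{i\alpha} \preceq \omega$ and $\omega(r) < 1$ for some $r > \rho$. Let
$z^{[n]}$ be the $n$-th iterate of the system from $0$. It is tame. By induction and
telescoping, $z^\alpha - (z^{[n]})^\alpha$ is a sum of $|\alpha|$ terms, each being a component
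of $z - z^{[n]}$ times a product of components of $z$ and $z^{[n]}$, and
$z_i - z_i^{[n]} \in S$. All the components of $z$ and $z^{[n]}$ are
$\preceq \zeta \preceq 1$. So $D_n := \sum_i (z_i - z_i^{[n]})$ satisfies $D_0 \preceq 1$ and
$D_{n+1} \preceq \omega D_n$. Thus $D_n \preceq \omega^n$, and $z$ is tame
by~\eqref{equ:negligible} and (T2).

This applies to $z'$, so $a$ is tame by (T3). Hence $a \preceq \omega$ for some
$\omega \in \N[t]$ with $\omega(r) < 1$ for some $r > \rho$. By Lemma~\ref{lem:tower}, for each
$d$ there is $p \in \N[x]$ with $u - p(a) \in S$ and $u - p(a) \preceq a^d \preceq \omega^d$. So
$u$ is tame. Then $S(u) \subseteq \RT$ by (T3), and $z''$ is tame. It follows that the ring
$R := \RT - \RT$ contains $S'$, $z'$, $z''$, and the~$h_i$.

\smallskip
\emph{Step 4: if $h \in R$ and $h(\rho) > 0$, then $\Omega h \in \wS$.}
Choose $j$ with $3\rho^j < h(\rho)$. For large $N$, the polynomial $\hat{h} := h_{<N} - 3t^j$
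satisfies $\hat{h}(\rho) > 0$ and $\hat{h} + 2t^j \preceq h$. By~\eqref{equ:asymptotics},
$V\hat{h}$ has finitely many negative coefficients. So for large $L$, we have
$q := (V\hat{h})_{<L} = q^+ - q^-$, where $q^\pm \in \N[t]$ and $q^-$ does not depend on $L$.
For $L > \deg \hat{h}$, we have $V\hat{h} = q + V (gq)_{\geq L}$. Therefore
\begin{equation}
\Omega(\hat{h} + 2t^j) = \big(W q^+ + \Omega\,(g q^+)_{\geq L}\big)
+ \Omega\big(t^j - (g q^-)_{\geq L}\big) + \big(\Omega t^j - W q^-\big).
\end{equation}
The first term is in $S$. So is the second for large $L$, since $g q^-$ is tame. For the third,
choose $j'$ with $2t^{j'} \preceq t^j$, and write $W q^- = y + W q^- \zeta^n$, where
$y := q^-(1 + \dots + \zeta^{n-1})$ is tame. By (T1) and~\eqref{equ:negligible}, we can fix $n$
with $q^- \zeta^n \preceq t^{j'}$, and then $N'$ with $y_{\geq N'} \preceq t^{j'}$.
By~\eqref{equ:drop}, $\Omega t^j - W q^- + y_{<N'} \in S$. This proves Step~4.

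\smallskip
\emph{Step 5: conclusion.}
We show by induction on $m \geq 1$ that $V^{m-1} \Omega h \in \wS$ for all $h \in R$ with
$h(\rho) > 0$. Let $m \geq 2$. By Step~4, $\Omega h = p + y$ with $y \in S$, where $p$ is any
long truncation of $\Omega h$. We can take $p(\rho) > 0$, because $\Omega h$ tends to $+\infty$
at $\rho$. Then $V^{m-1} y \in S$, and the induction hypothesis applies to
$V^{m-1} p = V^{m-2} \Omega (1 - \zeta) p$.

Every generator of $S$ lies in $\Omega R$. Indeed, $V = \Omega(1 - \zeta)$, $W = \Omega s_k$, and
$y = \Omega s_k (1 - \zeta) y$ for the other generators $y$. So for $X$ as in the statement and
$K$ large, $t^K X \in \Omega h' + \Z[t]$ for some $h' \in R$. Modulo $\Z[t]$,
\begin{equation}
t^K (f_i - X) \equiv V^{m_i - 1} \Omega\,\big(t^K (1 - \zeta) h_i - s_k^{m_i - 1} h'\big).
\end{equation}
As $m_i \geq 2$ and $s_k(\rho) = 0$, the last factor is positive at $\rho$. Hence
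$t^K (f_i - X) \in \wS$, and we conclude by applying~$\sigma^K$.
\end{proof}

\subsection{Existence of bases} \label{subsec:bases}
A polynomial base need not exist, since $\rho$ may have conjugates of smaller modulus. We start
from a base that need not be algebraic and correct it.

\begin{Proposition} \label{prop:base}
For every algebraic number $\rho \in (0,1)$ and every $k \geq 1$, there is a base at~$\rho$.
\end{Proposition}
\begin{proof}
Set $A := 2^{k+1}$ and choose $v \geq 1$ with $A(\rho^v + \rho^{v+1}) < 1$. Expanding
$1/A - \rho^v - \rho^{v+1}$ greedily in powers of $\rho$, we get an aperiodic series
$a^\circ \in t\N[[t]]$ with bounded coefficients such that $A a^\circ(\rho) = 1$. If it is a
polynomial, we are done. Otherwise, let $E := 1 - A a^\circ$, and fix $r \in (\rho,1)$ such that
the simple zero $\rho$ is the only zero of $E$ in $|t| \leq r$. Fix $N$ such that
$\gamma := A a^\circ_{<N}$ is aperiodic and $\gamma(\theta) = 1$ for some $\theta \in (\rho,r)$.
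Put $b^\circ := a^\circ_{\geq N}$, so that $E = 1 - \gamma - A b^\circ$.

Let $\pi \in \Z[t]$ be the minimal polynomial of $\rho$. Then $q^\circ := \pi/E$ is in $\RW_r$ and
$q^\circ(\rho) \neq 0$. By Lemma~\ref{lem:bezout}, $\mu E - A \lambda q^\circ = 1$ for some
$\lambda, \mu \in \RW_r$. Let $\hat{b}, \hat{q}, \hat{\lambda}, \hat{\mu}$ be the truncations of
$b^\circ, q^\circ, \lambda, \mu$ at an order $L$, and let
$\hat{E} := 1 - \gamma - A\hat{b}$. For $b := \hat{b} + \hat{\lambda} z$ and
$q := \hat{q} + \hat{\mu} z$, the equation $(1 - \gamma - Ab)\, q = \pi$ reads
\begin{equation}
z = (\pi - \hat{E}\hat{q}) + (1 - \hat{\mu}\hat{E} + A\hat{\lambda}\hat{q})\, z
+ A\hat{\lambda}\hat{\mu}\, z^2.
\end{equation}
As $L \to \infty$, the first two coefficients tend to $0$ in $\RW_r$ and the third stays
bounded. By the contraction principle, there is for large $L$ a solution $z \in \RW_r$, which
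tends to $0$. It is algebraic. Thus $b$ is algebraic, $b \to b^\circ$, and $q \to q^\circ$.

Let $a := b/(1 - \gamma)$, with $L$ large. Since $q(\rho) \neq 0$ and $\pi(\rho) = 0$, we have
$A a(\rho) = 1$. If $j$ is the valuation of $b^\circ$, then $b(0) = 0$ and $b$ dominates
$t^j - p$ coefficientwise, with $p \in \N[[t]]$ and $p(r) = \|b - b^\circ\|_r$. By
Lemma~\ref{lem:renewal}, $a \in t\N[[t]]$. Moreover $b(\theta) > 0$, so the only singularity of
$a$ in $|t| \leq \theta$ is a simple pole at $\theta$. In particular, $a$ is aperiodic and has
radius greater than~$\rho$.

Finally, the polynomial $a^\circ_{<N}$ is a base at $\theta$, and the pole of $a$ has order
$e \geq 2$ in $(1 - t/\theta)^{1/e}$. Proposition~\ref{prop:absorption} at $\theta$, with $X = 0$,
shows that $a$ lies in a stable semiring. So $a$ is $\N$-algebraic.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
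By Theorem~\ref{thm:converse}, (i) implies (ii) and (ii) implies (iii). Under (iii) (by
Lemma~\ref{lem:necessary}) or under (iv), there is $M \geq 2$ such that $\tau^M = \rho^M$ for all
the singularities $\tau$ of $f$ of modulus $\rho$. We have
\begin{equation} \label{equ:sections}
f(t) = \sum_{0 \leq i < M} t^i f^{(i)}(t^M), \qquad
t^i f^{(i)}(t^M) = \frac{1}{M} \sum_{\omega^M = 1} \omega^{-i} f(\omega t).
\end{equation}
So each section $f^{(i)}$ has radius $\rho^M$, is infinite there, and has no other singularity
of this modulus. Under (iii), the sections are $\N$-algebraic, and Lemma~\ref{lem:necessary}
together with~\eqref{equ:sections} gives~(iv).

Assume (iv). We claim that there are a stable semiring $S = \N[t, y_1, \dots, y_d]$ and
integers $K_j \geq 1$ with $[t^{K_j}] y_j \neq 0$ such that, for
$X := \sum_j \sigma^{K_j} y_j$, all the series $f^{(i)}$ and $f^{(i)} - X$ are in~$\wS$.

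Suppose first that $\rho < 1$. The number $\rho^M$ is algebraic, being a singularity of an
algebraic series. By~\eqref{equ:sections}, for $k$ large, each section is a Laurent series in
$(1 - t/\rho^M)^{1/2^k}$ with a pole of order at least $2$ and a positive leading coefficient.
The claim follows from Propositions~\ref{prop:base} and~\ref{prop:absorption} at~$\rho^M$.

Suppose now that $\rho = 1$. By the theorems of Fatou and Kronecker, $f$ is rational and its
poles are roots of unity. So $[t^n] f^{(i)}$ is, for large $n$, a polynomial in $n$ with
positive integer values. Take $y_1 := 1/(1 - t)$ and $K_1 := 1$, so that $X = y_1$. If a
polynomial takes values in $\N$ at large integers, so do its finite differences. By Newton's
formula, its generating series therefore has a tail in $\N[t, y_1]$. The claim follows.

The semiring $S^* := \N[t, y_1(t^M), \dots, y_d(t^M)]$ is stable. With the integers $MK_j$, the
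series attached to it in Proposition~\ref{prop:realization} is $tX(t^M)$. By the claim
and~\eqref{equ:sections}, $f - tX(t^M) \in S^* + \Z[t]$.
Proposition~\ref{prop:realization}(b) gives~(i).
\end{proof}

\section{Applications and counterexamples} \label{sec:examples}
We draw two consequences for Hilbert series of monomial operads. We then examine what happens
for series that converge at their radius.

\subsection{Hilbert series of monomial operads}

\subsubsection{Asymptotic behaviors}
Banderier and Drmota~\cite{BD15} proved that if the coefficients of an $\N$-algebraic series are
equivalent to $c\, n^\alpha \lambda^n$ with $c > 0$, then $\alpha$ belongs to
\begin{equation}
\mathbb{D} := \{ m 2^{-k} - 1 : m \geq 1,\ k \geq 0 \} \cup \{ -1 - 2^{-k} : k \geq 1 \}.
\end{equation}

\begin{Corollary} \label{cor:growth}
There is a finite set $\SP$ with $[t^n] F(\SP) \sim c\, n^\alpha \lambda^n$ for some $c > 0$ if
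and only if either $\lambda = 1$ and $\alpha \in \N$, or $\lambda > 1$ is algebraic and
$\alpha \in \mathbb{D}$. Patterns of degree $2$ suffice. In particular, the radii of the
nonpolynomial series $F(\SP)$ with $\SP$ finite, as well as those of the nonpolynomial
$\N$-algebraic series, are exactly the algebraic numbers of $(0,1]$.
\end{Corollary}
\begin{proof}
The radius of a nonpolynomial algebraic series of $\N[[t]]$ is an algebraic number of $(0,1]$,
and the series is rational if the radius is $1$. With~\cite{BD15}, this gives the necessity.

For $\lambda = 1$, apply Theorem~\ref{thm:main} to $t/(1 - t)^{\alpha + 1}$. For $\lambda > 1$,
write $\alpha = m2^{-k} - 1$ or $\alpha = -1 - 2^{-k}$ with $k \geq 1$, and take a base $a$ at
$\rho := 1/\lambda$. In the first case, apply Theorem~\ref{thm:main} to $tV^m$. In the second,
apply Proposition~\ref{prop:realization}(b) to the semiring $S_a[C_1, \dots, C_k]$ and to
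$f := t + X_{\geq 2}$. The coefficients of $C_j = 2/(1 + s_j)$ are equivalent to a positive
multiple of $n^{-1 - 2^{-j}} \lambda^n$, and those of the elements of $S_a$ are exponentially
smaller. So the term of $X$ coming from $C_k$ dominates.
\end{proof}

By contrast, the growth rate of the words avoiding finitely many factors is an eigenvalue of an
integer matrix, hence an algebraic integer.

\subsubsection{Arbitrary algebraic series}
The algebraicity theorem of~\cite{KP15} leaves no room for any restriction beyond the dominant
singularities.

\begin{Corollary}
A series $g \in t^2\Z[[t]]$ is algebraic if and only if, for all large integers $c$, the series
$t/(1 - ct) + g$ is the Hilbert series of a finitely generated quadratic monomial operad.
\end{Corollary}
\begin{proof}
If $g$ is algebraic and $c$ is large, the sum has nonnegative coefficients, and its only dominant
singularity is a pole at $1/c$. So Theorem~\ref{thm:main} applies. The converse follows from
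Theorem~\ref{thm:converse}.
\end{proof}

\subsection{Convergent series}

\subsubsection{An obstruction on the second branch}

\begin{Proposition} \label{prop:obstruction}
Let $f \in t\N[[t]]$ be $\N$-algebraic, of radius $\rho$, finite at $\rho$ and with ramification
index $2$ there. Let $f^*$ be its other determination near $\rho$, and assume that $f^*$
continues analytically along $(0,\rho)$. Then $f^* \geq f$ on $(0,\rho)$. If moreover
$f = F(\SP)$ with $\SP$ finite, then $f^*$ does not tend to $0$ at~$0$.
\end{Proposition}
\begin{proof}
Take a reduced system $y = \Phi(t,y)$ with $y_1 = f$. Let $\Sigma$ be the compact Riemann surface
of $\C(t,y)$, and let $Y$ be the vector of meromorphic functions on $\Sigma$ extending $y$. The
real points of $\Sigma$ form disjoint circles, and the germ $y$ at $t = 0$ is one of these
points. Follow its circle in the direction of increasing $t$, up to the first point $o$ where
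$t$ vanishes or $(t,Y)$ has a pole. Let $\Gamma$ be the open arc so described.

At a point of $\Gamma$ where $Y \geq 0$, the vector $Y$ dominates all the iterates of
$\Phi(t,\cdot)$ from $0$. Hence $t \leq \rho$ and $Y \geq y(t) > 0$ there. These points form a
nonempty open and closed subset, so they fill $\Gamma$. Since $\Phi$ has nonnegative
coefficients, $Y - y(t) \geq \Phi_y(t,y(t))\,(Y - y(t))$. As the system is reduced, there are
integers $n_i$ such that
\begin{equation} \label{equ:comparison}
Y_1 - f(t) \geq t^{n_i} (Y_i - y_i(t)) \geq 0 \quad \text{on } \Gamma.
\end{equation}

The pair $(t,Y_1)$ maps $\Gamma$ into a connected part of the real locus of the Riemann surface
of $f$, on which $t > 0$. This part is contained in the arc formed by the graphs of $f$ and
$f^*$ over $(0,\rho)$ and the branch point joining them. So $Y_1$ is bounded while $t$ stays
away from $0$, and so is $Y$ by~\eqref{equ:comparison}. Thus $t(o) = 0$.

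The arc $\Gamma$ begins with the points $(t,y(t))$, $0 < t < \rho$. The map $(t,Y)$ is injective
on $\Sigma$ outside a finite set. So at all but finitely many later points we have
$Y \neq y(t)$, and then $Y_1 > f(t)$ by~\eqref{equ:comparison}. Hence $Y_1 = f^*(t)$ near $o$. By
connectedness, the image of $\Gamma$ contains the whole graph of $f^*$,
and~\eqref{equ:comparison} gives $f^* \geq f$.

If $f = F(\SP)$, use the system from the proof of Theorem~\ref{thm:converse}, after reduction.
All the states are contained in $\SL$, so $Y_i \leq Y_1$ on $\Gamma$ for all $i$. If $f^*$ tended
to $0$, then $(t,Y)$ would tend to $0$ at $o$. Near the origin, the only solution of the system
is $y(t)$. This contradicts $Y \neq y(t)$.
\end{proof}

\subsubsection{Two examples}
Let $C := (1 - \sqrt{1 - 4t})/(2t)$ be the Catalan series, so that $C^* = 1/t - C$. Consider
\begin{equation}
f := t + t^2 (5C - C^2) = t + 4t^2 + 3t^3 + 5t^4 + 11t^5 + 28t^6 + \cdots.
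\end{equation}
Its coefficients are positive, because the ratio of consecutive Catalan numbers is less than
$4$. Its only dominant singularity is $1/4$, where $f = c_0 - c_1 \sqrt{1 - 4t} + \cdots$ with
$c_1 > 0$, just as for $C$. However,
\begin{equation}
f^* - f = t^2 (C^* - C)(5 - 1/t)
\end{equation}
is negative on $(0,1/5)$. So $f$ is not $\N$-algebraic, and it is not the series $F(\SP,\SQ)$ of
any pair of finite type. Thus (iv) does not imply (iii) in Theorem~\ref{thm:main} without the
divergence assumption, even for the exponent $-3/2$.

The series $t + t^2 C$ is $\N$-algebraic, so it has the form $F(\SP,\SQ)$. Its second
determination $2t - t^2 C$ tends to $0$ at $0$, so it is not of the form $F(\SP)$ with $\SP$
finite. Thus (iii) does not imply (i) either without this assumption.

A criterion for convergent series must therefore involve their real continuation past the
dominant singularity. We leave open the problem of finding one.

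\begin{thebibliography}{TATA}

\bibitem[BD15]{BD15}
C. Banderier and M. Drmota.
Formulae and asymptotics for coefficients of algebraic functions.
\emph{Combin. Probab. Comput.}, 24(1):1--53, 2015.

\bibitem[BM06]{BM06}
M. Bousquet-M\'elou.
Rational and algebraic series in combinatorial enumeration.
In \emph{Proceedings of the International Congress of Mathematicians}, 2006. arXiv:0805.0588.

\bibitem[BR82]{BR82}
J. Berstel and C. Reutenauer.
Recognizable formal power series on trees.
\emph{Theoret. Comput. Sci.}, 18:115--148, 1982.

\bibitem[BR11]{BR11}
J. Berstel and C. Reutenauer.
\emph{Noncommutative Rational Series with Applications}.
Cambridge University Press, 2011.

\bibitem[CP21]{CP21}
A. T. Cherkasov and D. Piontkovski.
Wilf classes of non-symmetric operads.
In \emph{Proceedings of ISSAC '21}, 2021. arXiv:2105.08880.

\bibitem[DL87]{DL87}
J. Denef and L. Lipshitz.
Algebraic power series and diagonals.
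\emph{J. Number Theory}, 26:46--67, 1987.

\bibitem[Dot12]{Dot12}
V. Dotsenko.
Pattern avoidance in labelled trees.
\emph{S\'em. Lothar. Combin.}, 67:B67b, 2012.

\bibitem[FS09]{FS09}
P. Flajolet and R. Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem[Gir20]{Gir20}
S. Giraudo.
Tree series and pattern avoidance in syntax trees.
\emph{J. Combin. Theory Ser. A}, 176, 2020. arXiv:1903.00677.

\bibitem[Har84]{Har84}
D. Harbater.
Convergent arithmetic power series.
\emph{Amer. J. Math.}, 106:801--846, 1984.

\bibitem[HO82]{HO82}
C. M. Hoffmann and M. J. O'Donnell.
Pattern matching in trees.
\emph{J. ACM}, 29:68--95, 1982.

\bibitem[KP15]{KP15}
A. Khoroshkin and D. Piontkovski.
On generating series of finitely presented operads.
\emph{J. Algebra}, 426:377--429, 2015.

\bibitem[Mat86]{Mat86}
H. Matsumura.
\emph{Commutative Ring Theory}.
Cambridge University Press, 1986.

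\bibitem[Row10]{Row10}
E. S. Rowland.
Pattern avoidance in binary trees.
\emph{J. Combin. Theory Ser. A}, 117:741--758, 2010.

\bibitem[Soi76]{Soi76}
M. Soittola.
Positive rational sequences.
\emph{Theoret. Comput. Sci.}, 2:317--322, 1976.

\bibitem[TATA]{TATA}
H. Comon, M. Dauchet, R. Gilleron, F. Jacquemard, D. Lugiez, C. L\"oding, S. Tison, and
M. Tommasi.
\emph{Tree Automata Techniques and Applications}, 2007.

\end{thebibliography}

\end{document}
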